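\documentclass[12pt]{amsart}
\usepackage{latexsym,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\conv}{\star}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ruc}{\mathit{Ruc}}
\newcommand{\projtensor}{\mathbin{\hat{\otimes}}}

\begin{document}

\title[Inverting Convolution Dominated Operators]
{A Short Proof of Spectral Invariance for Convolution Dominated Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an amenable locally compact group whose discretisation $G_d$ is
rigidly symmetric. Fendler and Leinert proved that the regular convolution
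dominated operators, with the identity adjoined, are inverse-closed in
$B(L^2(G))$. We give a short proof, which expresses the inverse through a
single inverse in a twisted $l^1$-algebra of $G_d$ and uses no irreducible
representations.
\par
The same formula yields their theorem on the symmetry of twisted
$L^1$-algebras. In a last section we show that the regularity assumption on
the operators can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Wiener's lemma \cite{Wiener32} can be read as a statement about matrices
indexed by $\ZZ$: if an invertible operator on $l^2(\ZZ)$ has constant
diagonals, and the constants are absolutely summable, then its inverse is of
the same kind. It is enough that the suprema of the diagonals be summable,
see for instance \cite{Bask90}. Kurbatov \cite{Kurb01} proved the
corresponding result for integral operators on abelian groups, and Fendler,
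Gr\"ochenig and Leinert \cite{fgl08} treated matrices over nonabelian
discrete groups. There the following notion takes the place of commutativity.

\begin{defi}
A Banach $\ast$-algebra is \emph{symmetric} if $b^*b$ has non-negative
spectrum for every element $b$, or equivalently, if $1+b^*b$ is always
invertible (a unit being adjoined if necessary). A locally compact group $G$
is \emph{rigidly symmetric} if $L^1(G)\projtensor\cA$ is symmetric for every
$C^*$-algebra $\cA$.
\end{defi}

We write $G_d$ for $G$ with the discrete topology, and $CD_{reg}\subset CD$
for the algebras of regular and of all convolution dominated operators on
$L^2(G)$, see Section~\ref{sec:cd}. Our subject is the main theorem of
\cite{FL16}.

\begin{thm}[Fendler and Leinert]\label{thm:main}
Let $G$ be an amenable locally compact group with $G_d$ rigidly symmetric.
If $A\in\CC1+CD_{reg}$ is invertible in $B(L^2(G))$, then
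$A^{-1}\in\CC1+CD_{reg}$. Hence an element of $CD_{reg}$ has the same
spectrum in $CD_{reg}$, in $CD$ and in $B(L^2(G))$.
\end{thm}

All nilpotent groups satisfy the hypotheses \cite{LP79}. It is now known that
a symmetric discrete group is amenable \cite{SW20}, and even FC-hypercentral
\cite{Om26}; we use neither fact.

The algebra $CD_{reg}$ is the image of a twisted $L^1$-algebra $\cL$, which
has a discrete counterpart $\cL_d$. The proof in \cite{FL16} runs as follows.
\begin{itemize}
\item[(i)] $\cL_d$ embeds into $l^1(G_d)\projtensor B(\cH)$, so it is
symmetric.
\item[(ii)] Each algebraically irreducible representation of $\cL$ is
disintegrated, and is shown by a method of Poguntke \cite{pog92} to give an
algebraically irreducible representation of $\cL_d$.
\item[(iii)] Leptin's criterion for symmetry in terms of preunitary
representations is applied to $\cL_d$ and, after a continuity argument, to
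$\cL$.
\item[(iv)] The largest $C^*$-norm of $\cL$ is identified with the operator
norm on $L^2(G)$, and Pt\'ak's theorem and Hulanicki's lemma finish the proof.
\end{itemize}
The later extension to Fell bundles by Flores, Jaur\'e and M\u{a}ntoiu
\cite{FJM} also passes from $G_d$ to $G$ by Poguntke's method; see also
\cite{BB15}.

We keep the embedding in (i), which comes from \cite{fgl08}, and then
construct the inverse directly. Given $f\in\cL$ we find $g\in\cL$ and
$h\in\cL_d$ with
\begin{equation}\label{eq:key}
g(1-f)=(1-h)f .
\end{equation}
If $1-h$ is invertible in $\cL_d$, then $1+(1-h)^{-1}g$ is a left inverse of
$1-f$. The element $h$ is a series of Riemann sums. Such successive
approximation is Poguntke's device in (ii). The new point is that it can be
run in the algebra itself, starting from a first term of our choice, and that
this term decides the invertibility of $1-h$. For Theorem~\ref{thm:main} we
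obtain the first term by compressing to finite matrices over a F\o lner set,
as in the usual proof of nuclearity for crossed products by amenable discrete
groups \cite[\S4.2]{BO08}.

Besides elementary facts on $C^*$-algebras and convolution, the proof uses two
classical results. Here $r$ denotes the spectral radius and $|K|$ the left
Haar measure of $K$.
\begin{itemize}
\item[(P)] In a unital symmetric Banach $\ast$-algebra,
$b\mapsto r(b^*b)^{1/2}$ is a $C^*$-seminorm which majorises $r$
(Pt\'ak \cite{ptak70}; see \cite[\S41]{BD73}).
\item[(F)] If $G$ is amenable, $C\subset G$ is compact and $\eps>0$, there is
a compact set $K$ with $|K|>0$ and $|K\cap sK|\geq(1-\eps)|K|$ for all
$s\in C$ (F\o lner's condition \cite{EG67}).
\end{itemize}
Two further results are included, neither of which is needed for
Theorem~\ref{thm:main}. Theorem~\ref{thm:sym} is the symmetry theorem of
\cite{FL16}, which follows from \eqref{eq:key} in a few lines.
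Theorem~\ref{thm:cd} extends Theorem~\ref{thm:main} to all of $CD$.

\section{Convolution Dominated Operators}\label{sec:cd}

Let $G$ be a locally compact group with modular function $\Delta$ and left
regular representation $\lambda$.

\begin{defi}
An operator $A\in B(L^2(G))$ is \emph{dominated} by $a\in L^1(G)$, $a\geq 0$,
if $|A\xi|\leq a\conv|\xi|$ almost everywhere, for each $\xi\in L^2(G)$. The
set of operators dominated by some $a$ is denoted $CD$.
\end{defi}

If $a$ dominates $A$ and $b$ dominates $B$, then $a\conv b$ dominates $AB$
and, by duality, $a^*$ dominates $A^*$. So $CD$ is a $\ast$-algebra.

Let $T$ be a strongly continuous action of $G$ by $\ast$-automorphisms of a
unital $C^*$-algebra $\cA$. The twisted algebra $\cL=L^1(G,\cA,T)$ consists of
the Bochner integrable functions $G\to\cA$, with the operations
\[
(gf)(x)=\int_G g(s)\,T_s(f(s^{-1}x))\,ds,\qquad
f^*(x)=\Delta(x)^{-1}T_x(f(x^{-1})^*).
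\]
The same construction for $G_d$ gives a unital Banach $\ast$-algebra $\cL_d$.
Its elements are the absolutely convergent sums $\sum_s a_s\delta_s$ with
$a_s\in\cA$, where $s\mapsto\delta_s$ is a homomorphism into the unitaries and
$\delta_sa\delta_s^*=T_sa$. Both norms are written $\|\cdot\|_1$. The rule
\[
(a\delta_sf)(x)=a\,T_s(f(s^{-1}x))
\]
makes $\cL$ a unital left $\cL_d$-module with $\|hf\|_1\leq\|h\|_1\|f\|_1$,
and $s\mapsto\delta_sf$ is continuous. For $f,g\in\cL$ and $h\in\cL_d$ the
definitions give
\begin{equation}\label{eq:module}
gf=\int_G g(s)\delta_sf\,ds,\quad
g^*f=\int_G (g(s)\delta_s)^*f\,ds,\quad
h(gf)=(hg)f .
\end{equation}

Now let $H$ be a Hilbert space. \emph{For Theorem~\ref{thm:main} only $H=\CC$
is needed.} Put $(T_sa)(x)=a(s^{-1}x)$, and let $\Ruc(G,B(H))$ be the
$C^*$-algebra of bounded functions $a:G\to B(H)$ for which $s\mapsto T_sa$ is
continuous in the supremum norm. With this algebra as $\cA$, the formula
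\[
(R(f)\xi)(x)=\int_G f(s)(x)\,\xi(s^{-1}x)\,ds
\]
defines a contractive $\ast$-representation $R$ of $\cL$ on $L^2(G,H)$, the
integrated form of multiplication and left translation. For $H=\CC$ its image
is by definition $CD_{reg}$. It lies in $CD$, because $s\mapsto\|f(s)\|$
dominates $R(f)$. (In \cite{FL16} coefficients are written to the right of the
translations. The substitution $f(s)\mapsto T_s(f(s))$ turns that convention
into ours.)

A standard argument reduces inverse-closedness to Neumann series.

\begin{lem}\label{lem:reduction}
Let $\cC$ be $CD_{reg}$ or $CD$. Suppose that $(1-S)^{-1}\in1+\cC$ for all
$S\in\cC$ of operator norm $\|S\|<1/2$. Then $\CC1+\cC$ is inverse-closed in
$B(L^2(G))$.
\end{lem}

\begin{proof}
Let $A\in\alpha1+\cC$ be invertible. If $G$ is discrete, then $1\in\cC$ and we
may take $\alpha=1$. Otherwise let a compact neighbourhood $V$ shrink to the
identity $e$. The unit vectors $\xi_V=|V|^{-1/2}\chi_V$ tend to $0$ in
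$L^1(G)$, so $\|a\conv\xi_V\|_2\to0$ for $a\in C_c(G)$, and by density for
$a\in L^1(G)$. Thus no element of $CD$ is invertible, and $\alpha\neq0$. In
both cases we may assume $A\in1+\cC$.

The operator $A^{-1}$ is a norm limit of polynomials $P$ in $A$ and $A^*$,
hence also of the operators $A'=1+P(1-A)\in1+\cC$. Choose one with
$\|1-A'A\|<1/2$. Then $A^{-1}=(A'A)^{-1}A'\in1+\cC$.
\end{proof}

\section{Inversion in the twisted $L^1$-algebra}\label{sec:inv}

From now on $G_d$ is rigidly symmetric. This enters only through the following
proposition.

\begin{prop}\label{prop:discrete}
There is a unital $\ast$-representation $\pi$ of $\cL_d$ on a Hilbert space
such that $r(h)\leq\|\pi(h)\|\leq\|h\|_1$ for all $h\in\cL_d$.
\end{prop}

\begin{proof}
Using a regular covariant representation, realise $\cA$ in some $B(\cH)$ so
that $T_sa=w_saw_s^*$ for a unitary representation $w$ of $G_d$. Then
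$a\delta_s\mapsto\delta_s\otimes aw_s$ defines an isometric unital
$\ast$-homomorphism of $\cL_d$ into the symmetric algebra
$l^1(G_d)\projtensor B(\cH)=l^1(G_d,B(\cH))$. Being isometric, it preserves
spectral radii. By (P), $h\mapsto r(h^*h)^{1/2}$ is therefore a $C^*$-seminorm
on $\cL_d$ lying between $r$ and $\|\cdot\|_1$. The Gelfand--Naimark theorem
provides $\pi$.
\end{proof}

\begin{lem}\label{lem:riemann}
For $f,f',g\in\cL$ and $\eps>0$ there is $h\in\cL_d$ with
\[
\|h\|_1\leq\|g\|_1,\qquad \|gf-hf\|_1<\eps,\qquad \|g^*f'-h^*f'\|_1<\eps .
\]
\end{lem}

\begin{proof}
By density we may assume $g\in C_c(G,\cA)$. Cut its support into finitely many
Borel sets $V_i$ on which $g(s)\delta_sf$ and $(g(s)\delta_s)^*f'$ have small
oscillation, and discard the null sets among them. Choose $s_i\in V_i$ where
$\|g(\cdot)\|$ does not exceed its mean over $V_i$. By \eqref{eq:module} the
Riemann sum $h=\sum_i|V_i|\,g(s_i)\delta_{s_i}$ is as required.
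\end{proof}

The next lemma carries the whole passage from $G_d$ to $G$.

\begin{lem}\label{lem:transfer}
Let $f\in\cL$, $h_1\in\cL_d$ and $\gamma>\|f^2-h_1f\|_1$. Suppose that
$1-h_1-k$ is invertible in $\cL_d$ for every $k\in\cL_d$ with
$\|k\|_1<\gamma$. Then $(1+q)(1-f)=1$ for some $q\in\cL$.
\end{lem}

\begin{proof}
Put $g_1=f$ and
\begin{equation}\label{eq:recursion}
g_{n+1}=g_nf-h_nf\qquad(n\geq1),
\end{equation}
where $h_2,h_3,\dots$ are chosen as follows. The number
$\eps=\gamma-\|g_2\|_1$ is positive. For $n\geq2$, Lemma~\ref{lem:riemann}
gives $h_n\in\cL_d$ with $\|h_n\|_1\leq\|g_n\|_1$ and
$\|g_{n+1}\|_1<2^{-n}\eps$. Then $g=\sum_{n\geq1}g_n$ and
$h=\sum_{n\geq1}h_n$ converge, and
\[
\|h-h_1\|_1\leq\sum_{n\geq2}\|g_n\|_1<\gamma .
\]
So $1-h$ is invertible. Summing \eqref{eq:recursion} gives $g-f=gf-hf$, which
is \eqref{eq:key}. Hence $q=(1-h)^{-1}g\in\cL$ satisfies $q-qf=f$, that is,
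$(1+q)(1-f)=1$.
\end{proof}

A first choice of $h_1$ recovers the symmetry theorem of \cite{FL16}.

\begin{thm}\label{thm:sym}
If $G_d$ is rigidly symmetric, then $L^1(G,\cA,T)$ is symmetric for every
$C^*$-algebra $\cA$ and every strongly continuous action $T$.
\end{thm}

\begin{proof}
Adjoining a unit to $\cA$ embeds $\cL$ as a closed $\ast$-ideal, so we may
assume $\cA$ unital. Let $b\in\cL$ and $f=-b^*b$. Lemma~\ref{lem:riemann},
with $g=b$ and $f'=bf$, gives $c\in\cL_d$ such that
\[
\|b^*bf-c^*cf\|_1\leq\|b^*f'-c^*f'\|_1+\|b\|_1\|bf-cf\|_1<1 .
\]
Put $t=\|\pi(c)\|^2$. If $\|k\|_1<1$, then
$r(t-c^*c+k)\leq\|\pi(t-c^*c+k)\|<t+1$, so $1+c^*c-k$ is invertible.
Lemma~\ref{lem:transfer}, with $h_1=-c^*c$ and $\gamma=1$, shows that $1+b^*b$
has a left inverse. Being selfadjoint, it is invertible.
\end{proof}

\section{Spectral Invariance of $CD_{reg}$}\label{sec:reg}

Now let $G$ be amenable as well, and let $\cA=\Ruc(G,B(H))$. Our second choice
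of $h_1$ is controlled by the operator norm.

\begin{lem}\label{lem:folner}
For $f,g\in\cL$ and $\eps>0$ there is $h\in\cL_d$ with
\[
\|\pi(h)\|\leq\|R(g)\|+\eps,\qquad\|gf-hf\|_1<\eps .
\]
\end{lem}

\begin{proof}
By density we may assume that $g$ is continuous with compact support $C$. Let
$K$ be compact with $|K|>0$, and let $U$ be an open neighbourhood of $e$. Up to
a null set, $K$ is a disjoint union of Borel sets $V_i\subset U^{-1}x_i$ of
positive measure, $i=1,\dots,n$. Put
\[
\varphi_i=|V_i|^{-1/2}\chi_{V_i}\in L^2(G),\qquad
v_i=(|V_i|/|K|)^{1/2}\,\delta_{x_i}\in\cL_d,
\]
\[
m_{ij}=\int_G\int_G\varphi_i(x)\varphi_j(s^{-1}x)\,T_{x^{-1}}(g(s))\,dx\,ds
\in\cA,\qquad h=\sum_{i,j}v_im_{ij}v_j^* .
\]

For $z\in G$ let $(\rho_z\xi)(x)=\Delta(z)^{1/2}\xi(xz)$. This operator is
unitary, and
\[
(\rho_zR(g)\rho_z^*\xi)(x)=\int_G g(s)(xz)\,\xi(s^{-1}x)\,ds .
\]
As the $\varphi_i$ are orthonormal, the matrix $(m_{ij}(z))$ is the compression
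of $\rho_zR(g)\rho_z^*$ to $\bigoplus_i\varphi_i\otimes H$. So $(m_{ij})$ has
norm at most $\|R(g)\|$ in the $C^*$-algebra $M_n(\cA)$, and the same bound
holds for $(\pi(m_{ij}))$. Since $\sum_iv_iv_i^*=1$, the row $(\pi(v_i))$ has
norm one. Therefore $\|\pi(h)\|\leq\|R(g)\|$.

For $x\in V_i$ write $u(x)=x_ix^{-1}\in U$. If $x\in V_i$ and
$s^{-1}x\in V_j$, then
$\delta_{x_i}T_{x^{-1}}(g(s))\delta_{x_j}^*
=\delta_{u(x)}\,g(s)\delta_s\,\delta_{u(s^{-1}x)}^*$. Hence
\[
hf=\frac1{|K|}\int_C\int_{K\cap sK}
\delta_{u(x)}\,g(s)\delta_s\,\delta_{u(s^{-1}x)}^*f\,dx\,ds .
\]
The map $(u,u',s)\mapsto\delta_ug(s)\delta_s\delta_{u'}^*f$ is continuous and
$C$ is compact. So, as $U$ shrinks to $e$ with $K$ fixed, the integrand tends
uniformly to $g(s)\delta_sf$, and
\[
hf\longrightarrow\int_C\frac{|K\cap sK|}{|K|}\,g(s)\delta_sf\,ds .
\]
By (F) and \eqref{eq:module} we can choose $K$ so that this limit is as close
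to $gf$ as we please.
\end{proof}

\begin{prop}\label{prop:neumann}
If $f\in\cL$ and $\|R(f)\|<1$, then $(1-R(f))^{-1}=1+R(q)$ for some $q\in\cL$.
\end{prop}

\begin{proof}
Let $\gamma=(1-\|R(f)\|)/2$. Lemma~\ref{lem:folner} with $g=f$ gives
$h_1\in\cL_d$ such that $\|\pi(h_1)\|\leq1-\gamma$ and
$\|f^2-h_1f\|_1<\gamma$. If $\|k\|_1<\gamma$, then $r(h_1+k)<1$ by
Proposition~\ref{prop:discrete}. So Lemma~\ref{lem:transfer} gives $q$ with
$(1+q)(1-f)=1$. Now apply $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:neumann} with $H=\CC$ verifies the hypothesis of
Lemma~\ref{lem:reduction} for $CD_{reg}$. The assertion on spectra follows,
since $CD_{reg}\subset CD\subset B(L^2(G))$.
\end{proof}

\section{Spectral Invariance of $CD$}\label{sec:full}

Fendler and Leinert \cite{FL17} showed that $\CC1+CD$ is inverse-closed in two
cases: when the commutator subgroup of $G$ is relatively compact, and when $G$
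has an amenable, rigidly symmetric lattice with a fundamental domain that is a
relatively compact neighbourhood of $e$ normalised by the lattice. The result
below needs no lattice and no invariant neighbourhood, and it applies to every
locally compact nilpotent group. The idea is that an operator with a smoothed
dominating function becomes regular once operator valued coefficients are
allowed. We keep the hypotheses of Section~\ref{sec:reg}.

\begin{lem}\label{lem:smooth}
Let $S$ be dominated by $b=c\conv\mu\conv c$, where $0\leq c\in C_c(G)$ and
$\mu$ is a finite positive Radon measure. If $\|S\|<1$, then
$(1-S)^{-1}\in1+CD$.
\end{lem}

\begin{proof}
Fix a compact symmetric neighbourhood $N$ of $e$. Choose $\tilde c\in C_c(G)$
with $c(us)\leq\tilde c(s)$ and $c(su)\Delta(u)\leq\tilde c(s)$ for $u\in N$,
$s\in G$, and put $\tilde b=\tilde c\conv\mu\conv\tilde c\in L^1(G)$. Then
$b(usv)\Delta(v)\leq\tilde b(s)$ for $u,v\in N$. For the kernels of
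$\lambda(b)$ and $\lambda(\tilde b)$ this says
\begin{equation}\label{eq:kernel}
b(x'y'^{-1})\Delta(y')^{-1}\leq\tilde b(xy^{-1})\Delta(y)^{-1}
\qquad(x'\in Nx,\ y'\in Ny).
\end{equation}
Take $0\leq\eta\in C_c(G)$ supported in $N$ with $\int\eta^2\Delta^{-1}=1$, and
let $\eta_x(t)=\Delta(x)^{-1/2}\eta(xt^{-1})$. Then $\eta_x$ is supported in
$Nx$, and
\[
\int_G\eta_x(t)^2\,dx=1=\int_G\eta_x(t)^2\,dt .
\]
Let $H=L^2(G)$. By the first equality $(W\xi)(x)=\eta_x\xi$ defines an isometry
$W:L^2(G)\to L^2(G,H)$, whose adjoint is the weak integral
$W^*\Xi=\int\eta_y\Xi(y)\,dy$. By the second,
$\|\eta_y\zeta\|_1\leq\|\zeta\|_2$ and
$\|\eta_x\zeta\|_2\leq\|\chi_{Nx}\zeta\|_\infty$ for $\zeta\in H$. Together
with \eqref{eq:kernel} this yields
\begin{gather}
\|\eta_xS\eta_y\|\leq\tilde b(xy^{-1})\Delta(y)^{-1},\label{eq:block}\\
\|(WS\xi)(\cdot)\|_H\leq\tilde b\conv|\xi|,\qquad
|SW^*\Xi|\leq\tilde b\conv\|\Xi(\cdot)\|_H,\label{eq:ends}
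\end{gather}
where in \eqref{eq:block} the functions $\eta_x,\eta_y$ act by multiplication.

Let $p(x)\in B(H)$ be multiplication by $t\mapsto\eta(xt^{-1})$. Since $\eta$
is uniformly continuous, $p\in\cA=\Ruc(G,B(H))$. Regard $S$ as a constant
function in $\cA$ and define a continuous map $f:G\to\cA$ by
\[
f(s)=\Delta(s)^{-1/2}\,p\,S\,T_s(p),\quad\text{so that}\quad
f(xy^{-1})(x)=\Delta(y)\,\eta_xS\eta_y .
\]
By \eqref{eq:block}, $\|f(s)\|\leq\tilde b(s)$, so $f\in\cL$. The substitution
$s=xy^{-1}$ in the definition of $R$ shows that $R(f)=WSW^*$.
Proposition~\ref{prop:neumann} gives $q\in\cL$ with
$R(q)=\sum_{n\geq1}WS^nW^*$. Hence
\[
(1-S)^{-1}=1+S+S^2+SW^*R(q)WS ,
\]
and by \eqref{eq:ends} the last term is dominated by
$\tilde b\conv\|q(\cdot)\|\conv\tilde b$.
\end{proof}

It remains to split off a small remainder, as in \cite{Kurb01,FL17}.

\begin{thm}\label{thm:cd}
Let $G$ be an amenable locally compact group with $G_d$ rigidly symmetric.
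Then $\CC1+CD$ is inverse-closed in $B(L^2(G))$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:reduction} it suffices to show $(1-A)^{-1}\in1+CD$ when $A$
is dominated by some $a$ and $\|A\|<1/2$. Let $0\leq c\in C_c(G)$. In the vector
lattice of order bounded operators on real $L^2(G)$, the real and imaginary
parts of $A$ have modulus at most $\lambda(c)+\lambda(|a-c|)$. In any vector
lattice, an element of modulus at most $y_0+y_1$, with $y_i\geq0$, is a sum
$x_0+x_1$ with $|x_i|\leq y_i$ (see \cite[Ch.~1]{AB06} for these facts). So
$A=A_0+A_1$, with $A_0$ dominated by $2c$ and $A_1$ by $2|a-c|$.

Take $\|a-c\|_1$ so small that $\|A_0\|<1/2$ and that
$E=A^2-A_0^2=AA_1+A_1A_0$ is dominated by some $d$ with $\|d\|_1<1/2$. Then
$J=(1-E)^{-1}$ lies in $1+CD$, has norm at most $2$, and satisfies
$|J\xi|\leq\mu\conv|\xi|$ for the finite measure
$\mu=\delta_e+d+d\conv d+\cdots$. Lemma~\ref{lem:smooth} therefore applies to
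$S=B_0$, where $B_0=A_0JA_0$. Since $1-A^2=J^{-1}-A_0^2$, we obtain
\[
(1-A^2)^{-1}=J+JA_0(1-B_0)^{-1}A_0J\in1+CD .
\]
Multiplication by $1+A$ gives $(1-A)^{-1}\in1+CD$.
\end{proof}

\end{document}
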